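# The q-Whittaker eigenfunction theorem by counting matchings of a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerasimov, Lebedev and Oblezin proved that an explicit sum over Gelfand–Zetlin patterns is a joint eigenfunction of all Hamiltonians of the $q$-deformed $\mathfrak{gl}_n$ Toda chain. We give a short proof from the definitions. The two sides of the kernel identity behind the theorem count the same matchings of a path with $2n-1$ vertices. One side counts them from the $n$ black vertices, the other from the $n-1$ white vertices. The extra black vertex produces the new factor of the eigenvalue.

## 1. The theorem

Let $q$ be a nonzero complex number that is not a root of unity, and let $z_1,z_2,\dots$ be nonzero complex numbers. Write $[n]=\{1,\dots,n\}$ and $(k)_q!=(1-q)\cdots(1-q^k)$, with $(0)_q!=1$.

For $p\in\mathbb Z^n$ put $|p|=p_1+\dots+p_n$. Call $p$ *dominant* if $p_1\le\dots\le p_n$. Set

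$$
\Delta(p)=\prod_{i=1}^{n-1}(p_{i+1}-p_i)_q!\quad\text{if $p$ is dominant},\qquad \Delta(p)=0\quad\text{otherwise}.
$$

For $I\subseteq[n]$, let $I^c=[n]\setminus I$ and let $\mathbf 1_I\in\mathbb Z^n$ be the indicator vector of $I$. The $q$-Toda Hamiltonians act on functions $F:\mathbb Z^n\to\mathbb C$ by

$$
(H_rF)(p)=\sum_{|I|=r}A_I(p)\,F(p+\mathbf 1_I),
\qquad
A_I(p)=\prod_{i\in I^c,\ i+1\in I}\bigl(1-q^{p_{i+1}-p_i+1}\bigr).
$$

A *Gelfand–Zetlin pattern* with top row $p$ is a sequence of rows $p^{(k)}\in\mathbb Z^k$, $1\le k\le n$, with $p^{(n)}=p$ and $p^{(k+1)}_i\le p^{(k)}_i\le p^{(k+1)}_{i+1}$. Put $|p^{(0)}|=0$ and define

$$
\Psi_n(p)=\sum_{\text{patterns}}\ \prod_{k=1}^{n}z_k^{|p^{(k)}|-|p^{(k-1)}|}\
\prod_{k=1}^{n-1}\frac{\Delta(p^{(k)})}{\prod_{i=1}^{k}\bigl(p^{(k)}_i-p^{(k+1)}_i\bigr)_q!\,\bigl(p^{(k+1)}_{i+1}-p^{(k)}_i\bigr)_q!}.
\tag{1}
$$

If $p$ is not dominant, there are no patterns and $\Psi_n(p)=0$. Also $\Psi_n(0)=1$, so $\Psi_n$ is not the zero function.

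**Theorem** (Gerasimov–Lebedev–Oblezin [1, Theorem 2.1]). *For all $1\le r\le n$ and all $p\in\mathbb Z^n$,*

$$
(H_r\Psi_n)(p)=e_r(z_1,\dots,z_n)\,\Psi_n(p),
$$

*where $e_r$ is the $r$-th elementary symmetric polynomial.*

The statement in [1] is the case $n=\ell+1$, $0<q<1$, $z_i=q^{\lambda_i}$. There $A_I$ is written as the product of $X_i=1-q^{p_i-p_{i-1}+1}$ over those $i>1$ that begin a run of consecutive elements of $I$.

## 2. Earlier proofs, and what is new

The difficulty of the theorem lies in an intertwining relation between ranks $n$ and $n-1$. This is the *kernel identity*, equation (7) below. Three routes to it, or to equivalent statements, are known.

**Degeneration of a larger theory.** The proof in [1] starts from the Macdonald–Ruijsenaars operators and the Cauchy kernel of Macdonald polynomials, and takes a renormalised limit $t\to\infty$. Alternatively, Macdonald's tableau formula identifies $\Delta\Psi_n$ with a Macdonald polynomial at $t=0$, and the theorem becomes his Pieri rule [2, Ch. VI, §§6–7]; see [3, 4]. That deduction is short, but the results it quotes contain the difficulty. Hallnäs and Ruijsenaars [5] obtain Toda kernel identities as limits of elliptic and hyperbolic ones.

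**The Yang–Baxter equation.** Korff [6], Duval and Pasquier [7], and Borodin and Wheeler [8] obtain such relations from integrable lattice models. The Hamiltonians are encoded in a product of $2\times2$ Lax matrices with operator entries. One constructs a further solution of the Yang–Baxter equation, directly or by fusion, and moves it through this product. The formula of [1] is explicitly recovered in [7].

**Randomised insertion.** Matveev and Petrov [9, Theorem 5.2] refine the relation to a $q$-randomised dual RSK correspondence. They give explicit transition probabilities and verify a balance equation for them. Frieden and Schreier-Aigner [10] treat general Macdonald polynomials in this spirit. O'Connell and Pei [11] had earlier treated the first Hamiltonian.

The last two routes are the simplest self-contained ones I know. Each builds a device that transforms one side of the identity into the other, and then checks by calculation the equations that the device must satisfy.

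**What is new.** The theorem, the kernel identity and the induction on $n$ are due to [1]. The contribution here is the proof of the kernel identity, which to my knowledge is new. Up to a common factor, every summand on either side is the probability of a simple event for one random set of edges of a path. The identity then follows, for all $r$ at once, by exchanging two finite sums.

No intertwiner or transition rule has to be constructed or verified. There are no limits, symmetric function theory or $q$-binomial identities. The only fact about $q$-factorials that we use is their defining recursion. We never divide by the kernel, so the same argument covers the interior, the walls and the exterior of the dominant cone. Sections 3 and 4 are the whole proof, and they quote no result from the literature.

**Related ideas.** Matchings are a familiar description of Toda Hamiltonians themselves; see [12, 13] for dimer models. For the undeformed chain, intertwining relations can be proved by comparing the characteristic polynomials of $CD$ and $DC$ for bidiagonal matrices $C,D$, as in O'Connell [14, §2.5]. The count below is a combinatorial relative of that argument. Analogues of (1) for other $q$-Toda eigenfunctions are given by Schrader and Shapiro [15] and by Di Francesco and Kedem [16, Theorem 2.6].

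## 3. Counting matchings in two ways

Let $n\ge2$. Let $w,a_1,\dots,a_{n-1},b_1,\dots,b_{n-1}$ be complex numbers, and put $a_n=b_0=0$. For $I\subseteq[n]$ and $J\subseteq[n-1]$, with $J^c=[n-1]\setminus J$, define

$$
\begin{aligned}
L_I&=\prod_{i\in I}(1-a_i)\ \prod_{i\in I^c}(1-b_{i-1})\prod_{i\in I^c,\ i+1\in I}(1-a_ib_i),\\
R_J&=\prod_{j\in J}(1-a_j)\ \prod_{j\in J^c}(1-b_{j})\prod_{j\in J,\ j+1\in J^c}(1-b_ja_{j+1}).
\end{aligned}
$$

**Lemma.**

$$
\sum_{I\subseteq[n]}w^{|I|}L_I=(1+w)\sum_{J\subseteq[n-1]}w^{|J|}R_J .
$$

*Proof.* Both sides are polynomials, so we may assume that all $a_i,b_i$ lie in $[0,1]$. Consider the path with $n$ black and $n-1$ white vertices

$$
\bullet_1\overset{a_1}{\text{———}}\circ_1\overset{b_1}{\text{———}}\bullet_2\overset{a_2}{\text{———}}\circ_2\ \cdots\ \circ_{n-1}\overset{b_{n-1}}{\text{———}}\bullet_n .
$$

We name the edges by their labels. There is no edge $b_0$ or $a_n$, and conditions on them are void. Let $M$ be a random set of edges that contains each edge independently, with probability equal to its label. A *matching* is a set of edges no two of which share a vertex. For a matching $\mu$, let $\beta(\mu)$ be the number of its $b$-edges.

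*Counting from the black vertices.* Let $I$ forbid one edge at each $\bullet_i$: the edge $a_i$ if $i\in I$, and the edge $b_{i-1}$ if $i\in I^c$. Then

$$
L_I=\mathbb P\,(M\text{ is a matching with no edge forbidden by }I).
$$

Indeed, the first two products in $L_I$ give the probability that $M$ avoids the forbidden edges. Among the remaining edges, no two meet at a black vertex, and two meet at $\circ_i$ exactly when $i\in I^c$ and $i+1\in I$. These pairs $\{a_i,b_i\}$ are disjoint, and the third product is the probability that no such pair is contained in $M$.

Now fix a matching $\mu$. A set $I$ forbids no edge of $\mu$ exactly when $i\in I^c$ for every $a_i\in\mu$ and $i\in I$ for every $b_{i-1}\in\mu$. This decides membership in $I$ for the $|\mu|$ black vertices covered by $\mu$, and puts $\beta(\mu)$ of them in $I$. The other $n-|\mu|$ are free. Summing over all matchings $\mu$, we get

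$$
\sum_I w^{|I|}L_I=\sum_{\mu}\mathbb P(M=\mu)\,w^{\beta(\mu)}(1+w)^{n-|\mu|}.
\tag{2}
$$

*Counting from the white vertices.* Let $J$ forbid one edge at each $\circ_j$: the edge $a_j$ if $j\in J$, and the edge $b_j$ if $j\in J^c$. Among the remaining edges, the only pairs that meet are $\{b_j,a_{j+1}\}$ with $j\in J$ and $j+1\in J^c$. So, as before, $R_J$ is the probability that $M$ is a matching with no edge forbidden by $J$.

A set $J$ forbids no edge of $\mu$ exactly when $j\in J^c$ for every $a_j\in\mu$ and $j\in J$ for every $b_j\in\mu$. This time $n-1-|\mu|$ vertices are free, so

$$
\sum_J w^{|J|}R_J=\sum_{\mu}\mathbb P(M=\mu)\,w^{\beta(\mu)}(1+w)^{n-1-|\mu|}.
\tag{3}
$$

Comparing (2) and (3) proves the lemma. ∎

## 4. Proof of the theorem

Let $H(u)=\sum_{r=0}^n u^rH_r$, where $H_0$ is the identity. We prove by induction on $n$ that

$$
H(u)\Psi_n=(1+uz_1)\cdots(1+uz_n)\,\Psi_n\quad\text{on }\mathbb Z^n.
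\tag{4}
$$

The theorem is the coefficient of $u^r$. For $n=1$ we have $\Psi_1(p)=z_1^{p}$, and (4) is clear. Let $n\ge2$ and $z=z_n$.

**Step 1: remove the top row.** Put $f(k)=1/(k)_q!$ for $k\ge0$ and $f(k)=0$ for $k<0$. Then

$$
f(k-1)=(1-q^k)f(k)\qquad\text{for every }k\in\mathbb Z,
\tag{5}
$$

both sides being zero when $k\le0$. For $p\in\mathbb Z^n$ and $m\in\mathbb Z^{n-1}$ let

$$
K(p,m)=\prod_{i=1}^{n-1}f(m_i-p_i)\,f(p_{i+1}-m_i).
$$

This vanishes unless $p_1\le m_1\le p_2\le\dots\le m_{n-1}\le p_n$. In particular, all sums over $m$ below are finite. Grouping the patterns in (1) by the row $m=p^{(n-1)}$ gives

$$
\Psi_n(p)=\sum_{m\in\mathbb Z^{n-1}}z^{|p|-|m|}K(p,m)\,\Delta(m)\,\Psi_{n-1}(m).
\tag{6}
$$

This holds for all $p\in\mathbb Z^n$, since both sides vanish when $p$ is not dominant.

**Step 2: substitute in the lemma.** For $J\subseteq[n-1]$ put

$$
B_J(m)=\prod_{j\in J,\ j+1\in J^c}\bigl(1-q^{m_{j+1}-m_j+1}\bigr).
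$$

Given any $p\in\mathbb Z^n$ and $m\in\mathbb Z^{n-1}$, take

$$
a_i=q^{m_i-p_i},\qquad b_i=q^{p_{i+1}-m_i+1}\qquad(1\le i\le n-1),
$$

and let $G=\prod_{i=1}^{n-1}f(m_i-p_i)\,f(p_{i+1}-m_i+1)$. Both $K(p+\mathbf 1_I,m)$ and $K(p,m-\mathbf 1_J)$ are obtained from $G$ by lowering some arguments of $f$ by one. By (5),

$$
\begin{aligned}
K(p+\mathbf 1_I,m)&=G\prod_{i\in I}(1-a_i)\prod_{i\in I^c}(1-b_{i-1}),\\
K(p,m-\mathbf 1_J)&=G\prod_{j\in J}(1-a_j)\prod_{j\in J^c}(1-b_j).
\end{aligned}
$$

Moreover $a_ib_i=q^{p_{i+1}-p_i+1}$ and $b_ja_{j+1}=q^{m_{j+1}-m_j+1}$. Hence

$$
A_I(p)K(p+\mathbf 1_I,m)=GL_I,\qquad B_J(m)K(p,m-\mathbf 1_J)=GR_J .
$$

The lemma, multiplied by $G$, is therefore the kernel identity

$$
\sum_{I\subseteq[n]}w^{|I|}A_I(p)\,K(p+\mathbf 1_I,m)
=(1+w)\sum_{J\subseteq[n-1]}w^{|J|}B_J(m)\,K(p,m-\mathbf 1_J).
\tag{7}
$$

**Step 3: shift the summation variable.** Apply $H(u)$ to (6) and use (7) with $w=uz$. Then, for each $J$, replace $m$ by $m+\mathbf 1_J$:

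$$
\begin{aligned}
(H(u)\Psi_n)(p)
&=\sum_{m,I}z^{|p|-|m|}(uz)^{|I|}A_I(p)K(p+\mathbf 1_I,m)\,\Delta(m)\Psi_{n-1}(m)\\
&=(1+uz)\sum_{m,J}z^{|p|-|m|}(uz)^{|J|}K(p,m-\mathbf 1_J)\,B_J(m)\Delta(m)\Psi_{n-1}(m)\\
&=(1+uz)\sum_{m,J}z^{|p|-|m|}u^{|J|}K(p,m)\,B_J(m+\mathbf 1_J)\Delta(m+\mathbf 1_J)\Psi_{n-1}(m+\mathbf 1_J).
\end{aligned}
$$

The factor $K(p,m)\Psi_{n-1}(m+\mathbf 1_J)$ vanishes unless both $m$ and $m+\mathbf 1_J$ are dominant. When they are,

$$
B_J(m+\mathbf 1_J)\,\Delta(m+\mathbf 1_J)=A_J(m)\,\Delta(m).
\tag{8}
$$

To see this, compare the factors belonging to one gap $d=m_{j+1}-m_j$.

- If $j\in J$ and $j+1\in J^c$, then $d\ge1$, and the factors are $(1-q^d)\,(d-1)_q!$ and $(d)_q!$.
- If $j\in J^c$ and $j+1\in J$, they are $(d+1)_q!$ and $(1-q^{d+1})\,(d)_q!$.
- Otherwise both are $(d)_q!$.

Inserting (8) and summing over $J$ gives

$$
(H(u)\Psi_n)(p)=(1+uz_n)\sum_m z^{|p|-|m|}K(p,m)\,\Delta(m)\,(H(u)\Psi_{n-1})(m).
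$$

By the induction hypothesis and (6), the right side is $(1+uz_1)\cdots(1+uz_n)\Psi_n(p)$. This proves (4) and the theorem. ∎

## 5. Two remarks

**The Pieri rule.** Put $P_p=\Delta(p)\Psi_n(p)$, the $q$-Whittaker polynomial in its usual normalisation. Multiply the theorem by $\Delta(p)$ and use (8) in rank $n$. For dominant $p$ this gives

$$
e_r(z_1,\dots,z_n)\,P_p=\sum_{|I|=r}\ \prod_{i\in I,\ i+1\in I^c}\bigl(1-q^{p_{i+1}-p_i}\bigr)\,P_{p+\mathbf 1_I}.
$$

So the count also derives the $t=0$ Pieri rule for $e_r$ directly from the pattern formula.

**The periodic identity.** Close the path to a cycle by adding a vertex $\circ_n$ and edges $a_n$ and $b_n=b_0$, now with arbitrary labels. Define $L_I$ and $R_J$ by the same formulas, for $I,J\subseteq\mathbb Z/n\mathbb Z$. Both colours now have $n$ vertices, so the same count gives $\sum_Iw^{|I|}L_I=\sum_Jw^{|J|}R_J$. This is the counterpart of the lemma for the periodic chain, whose kernel identities are obtained in [5] by degenerating elliptic identities.
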